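\documentclass[10pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\oc}{\mathcal{OC}}
\newcommand{\co}{\mathcal{CO}}
\newcommand{\cy}{\mathcal{CY}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ot}{\otimes_{\A\text{-}\A}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Automatic generation of Fukaya categories without the Mukai pairing}
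\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ganatra proved that a non-zero homologically smooth subcategory of the Fukaya category of a compact Calabi--Yau manifold satisfies Abouzaid's criterion, and so split-generates. He proved the same for monotone manifolds under a lower bound on the rank of $\HH^0$. We give a proof that omits the two main ingredients of the existing arguments: the non-degeneracy of the Mukai pairing, and the theorem that the open-closed map respects that pairing. In the Calabi--Yau case, all we take from Floer theory is Poincar\'e duality and the diagram with which Abouzaid proved his criterion in 2010. The monotone case uses the same diagram with more boundary inputs. The algebra reduces to the Yoneda lemma and is proved in full.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Result}
A theorem of Ganatra \cite{G2} shows that split-generation of the Fukaya category can be read off from an algebraic property of the candidate generators. It extends a result of Perutz and Sheridan \cite{PS}, in which the candidates come from a maximally unipotent mirror. Our aim is to prove Ganatra's theorem with fewer tools. Throughout, $X^{2n}$ is a closed connected symplectic manifold and $\K$ is the coefficient field.

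\begin{thm}[Ganatra]\label{thm:CY}
Assume $c_1(X)=0$, and let $\A$ be a homologically smooth full subcategory of the $\Z$-graded Fukaya category $\F(X)$, containing a non-zero object. Then the open-closed map $\HH_{-n}(\A)\to \QH^0(X)$ hits the unit, and $\A$ split-generates $\F(X)$.
\end{thm}

For monotone $X$, write $\F_w$ and $\QH^*(X)_w$ for the summands belonging to an eigenvalue $w$ of quantum multiplication by $c_1(X)$.

\begin{thm}[Ganatra]\label{thm:mon}
Assume $X$ is monotone, and let $\A\subset\F_w$ be a homologically smooth full subcategory with $\rk\HH^0(\A)\ge\rk\QH^0(X)_w$. Then the two ranks agree, the open-closed map $\HH_{-n}(\A)\to\QH^0(X)_w$ hits the unit, and $\A$ split-generates $\F_w$.
\end{thm}

\begin{cor}[Ganatra]\label{cor:iso}
In either situation, the open-closed and closed-open maps of $\A$, and those of the category it generates, are isomorphisms in all degrees (on the $w$-summand, in the monotone case).
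\end{cor}

As in \cite{G2}, these statements are proved for any construction of the Fukaya category that has certain standard structures. The ones we use are stated in \S\ref{sec:geom}.

\subsection{Open-closed maps}
The proof in \cite{G2} rests on three results:
\begin{enumerate}
\item the Mukai pairing on the Hochschild homology of a smooth and proper category is non-degenerate \cite{Shk};
\item the open-closed map $\oc$ takes the Mukai pairing to the intersection pairing, up to sign;
\item if $\oc$ hits the unit, then $\A$ split-generates \cite{Abo}.
\end{enumerate}
The first needs Morita invariance, the K\"unneth formula and Chern characters for Hochschild homology. The second needs a chain-level trace formula for the pairing and a degeneration of annuli. The third comes from another degeneration of annuli, the \emph{Cardy relation}. Sanda \cite{San} independently obtained a version of the theorem for cyclic categories, also through the Mukai pairing, and J.~Smith \cite{Smi} adapted his argument to monotone categories with no cyclic structure.

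We show that (1) and (2) can be dropped, because the Cardy relation behind (3) already suffices. Here is the argument for Theorem \ref{thm:CY}. Since $\QH^0(X)$ has rank one, it is enough to find a class $\sigma\in\HH_{-n}(\A)$ with $\oc(\sigma)\neq0$. Smoothness and Poincar\'e duality give a class $\sigma$ that survives under \emph{every} non-zero morphism out of the diagonal bimodule. Abouzaid's coproduct is such a morphism, and the Cardy relation says that its value on $\sigma$ is determined by $\oc(\sigma)$. Hence $\oc(\sigma)\ne0$.

For Theorem \ref{thm:mon} we need $\oc$ to be injective, so we use the form of the Cardy relation with inputs on both boundary circles \cite{G1,She2}. It writes $\co\circ\oc$ as a composite of two maps. One is invertible by smoothness, and the other by Poincar\'e duality.

\begin{rem}[On what is borrowed]
The duality that produces $\sigma$ is Van den Bergh's \cite{VdB}. The passage from a proper Calabi--Yau structure to a smooth one is also known; see \cite{KS,GPS}. The factorization of $\co\circ\oc$ is from Ganatra's thesis \cite{G1}, where the two factors are shown to be invertible \emph{assuming} that $\oc$ hits the unit. The appendices of \cite{G2} use this factorization to prove the converse of the theorems above, and to derive (2). What we add is the deduction of Theorem \ref{thm:CY} from Abouzaid's original diagram, and the observation that the geometric factor is invertible with no hypothesis on $\A$ (Proposition \ref{prop:dual}(b)). In a strictly cyclic model such as \cite{AFOOO}, the two annulus arguments are essentially one, so the saving there is the removal of (1).
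\end{rem}

\subsection{Overview}
Notation is fixed in \S\ref{sec:fuk}. All of the algebra is proved in \S\ref{sec:alg}, the quoted Floer theory is stated in \S\ref{sec:geom}, and \S\ref{sec:proof} combines the two.

\section{The Fukaya category and quantum cohomology}\label{sec:fuk}

If $c_1(X)=0$, let $\F$ be the $\Z$-graded Fukaya category, absolute \cite{AFOOO} or relative to a divisor \cite{She2}, and put $Q^*=\QH^*(X)$. In this case $Q^0=\K\cdot1$.

If $X$ is monotone, put $\F=\F_w$ and $Q^*=\QH^*(X)_w$ as in \cite{She1}, both graded by the same group $\Z/2k$.

In both cases $Q^*$ is a finite-dimensional graded commutative ring, whose unit we call $1$. The category $\F$ is a cohomologically unital $A_\infty$ category. It is \emph{proper}, meaning that each graded space $\Hom^*(K,L)=H^*\hom(K,L)$ is finite-dimensional. We write $e_K\in\Hom^0(K,K)$ for the identity.

\section{Categorical structures}\label{sec:alg}

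Everything in this section is invariant under quasi-equivalence, so the reader may take all categories to be dg. Tensor products and morphism complexes of modules are computed by bar complexes. Koszul signs are suppressed, and Hochschild homology is graded cohomologically.

\subsection{Modules and bimodules}
An object $K$ of $\A$ has a right Yoneda module $h_K=\hom(-,K)$ and a left one $h^K=\hom(K,-)$. A bimodule $\B(A,B)$ is contravariant in $A$ and covariant in $B$. The diagonal bimodule, its linear dual, and the Yoneda bimodules are
\[
\A_\Delta(A,B)=\hom(A,B),\qquad \A^\vee(A,B)=\hom(B,A)^\vee,\qquad Y_{K,L}(A,B)=\hom(A,L)\otimes\hom(K,B).
\]
The Yoneda lemma gives natural quasi-isomorphisms
\begin{equation}\label{eq:yoneda}
\hom(h_K,\N)\simeq\N(K),\qquad \hom(Y_{K,L},\B)\simeq\B(L,K),\qquad Y_{K,L}\ot\B\simeq\B(K,L).
\end{equation}
The Hochschild groups are $\HH_*(\A,\B)=H^*(\A_\Delta\ot\B)$ and $\HH^*(\A,\B)=\Hom^*(\A_\Delta,\B)$. We omit $\B$ when it is the diagonal.

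The dual of a bimodule $\PP$ is the bimodule $\PP^!(K,L)=\hom(\PP,Y_{K,L})$. Composing morphisms $\PP\to Y_{K,L}\to\B$ gives a map
\begin{equation}\label{eq:mu}
\mu:\PP^!\ot\B\longrightarrow\hom(\PP,\B),
\end{equation}
natural in $\PP$ and $\B$. We write $\A^!$ for the dual of the diagonal, and model $\A^!(A,B)$ by the Hochschild cochain complex with coefficients in $Y_{A,B}$. Taking the length-zero component at an object $K$, and exchanging tensor factors, gives a bimodule map
\[
\pi_K:\A^!(A,B)\longrightarrow Y_{A,B}(K,K)\cong Y_{K,K}(A,B).
\]

\subsection{Homological smoothness}
The category $\A$ is \emph{smooth} if $\A_\Delta$ can be built from Yoneda bimodules by finitely many shifts, cones and retracts.

\begin{lem}\label{lem:mu}
If $\A$ is smooth, then $\mu:H^*(\A^!\ot\B)\to\HH^*(\A,\B)$ is bijective for every bimodule $\B$.
\end{lem}
\begin{proof}
By \eqref{eq:yoneda}, $Y_{K,L}^!\simeq Y_{L,K}$. So for $\PP=Y_{K,L}$ both sides of \eqref{eq:mu} become $\B(L,K)$, and $\mu$ becomes the identity. The bimodules $\PP$ for which \eqref{eq:mu} is a quasi-isomorphism are closed under shifts, cones and retracts. They therefore include $\A_\Delta$.
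\end{proof}

Now let $\A$ be a full subcategory of a proper category $\F$. For $K,L\in\F$ we can restrict $Y_{K,L}$ to $\A$, and composition of morphisms gives
\[
m_L:\HH_*(\A,Y_{L,L})\longrightarrow\Hom^*(L,L).
\]
By \eqref{eq:yoneda}, \emph{$m_L$ is bijective when $L\in\A$}. The next statement is essentially \cite[Lemma 1.4]{Abo}. For smooth $\A$ it has a quick proof.

\begin{lem}\label{lem:gen}
Let $\A$ be smooth and $L\in\F$. If an idempotent $p\in\Hom^0(L,L)$ lies in the image of $m_L$, then the summand of $L$ cut out by $p$ is split-generated by $\A$.
\end{lem}
\begin{proof}
For an $\A$-bimodule $\B$, define a right $\F$-module by $\N_\B(Z)=\B\ot Y_{Z,L}$. If $\B=Y_{A,B}$ with $A,B\in\A$, then $\N_\B\simeq\hom(A,L)\otimes h_B$. By properness this is a finite sum of shifts of $h_B$. Since $\B\mapsto\N_\B$ is exact and $\A$ is smooth, $\N=\N_{\A_\Delta}$ is split-generated by the modules $h_B$ with $B\in\A$.

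Composition is a module map $m:\N\to h_L$, which induces $m_L$ at $Z=L$. By \eqref{eq:yoneda}, a preimage of $p$ is a map $s:h_L\to\N$ with $ms=p$. Hence the image of $p$ is a retract of $\N$.
\end{proof}

\subsection{Poincar\'e duality}
A \emph{weak proper Calabi--Yau structure} on a proper category $\A$ is a quasi-isomorphism $\A_\Delta\simeq\A^\vee[-n]$. A \emph{perfect trace} on an object $K$ is a functional $t_K:\Hom^n(K,K)\to\K$ such that
\[
\Hom^*(A,K)\otimes\Hom^{n-*}(K,A)\to\K,\qquad y\otimes x\mapsto t_K(yx)
\]
is a perfect pairing for every $A$. Given such a trace and a bimodule map $\delta_K:\A_\Delta\to Y_{K,K}[n]$, we have a class $\delta_K(e_K)\in\Hom^*(K,K)^{\otimes2}$, and we put
\begin{equation}\label{eq:u}
u_K=(t_K\otimes\id)\,\delta_K(e_K)\in\Hom^0(K,K).
\end{equation}

\begin{prop}\label{prop:dual}
Let $\A$ be proper.
\begin{enumerate}
\item[(a)] If $\A$ has a weak proper Calabi--Yau structure, then $\A_\Delta\simeq\A^![n]$.
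\item[(b)] Let $\gamma:\A_\Delta\to\A^![n]$ be a bimodule map, and put $\delta_K=\pi_K\circ\gamma$. If every object $K$ has a perfect trace for which $u_K$ is invertible, then $\gamma$ is a quasi-isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
By properness, the canonical bimodule map
\[
Y_{K,L}(A,B)\longrightarrow\hom_\K\big(\hom(K,B)^\vee,\hom(A,L)\big)
\]
is a quasi-isomorphism. For right modules $\M$ and $\N$, the Hochschild cochain complex with coefficients in $(A,B)\mapsto\hom_\K(\M(B),\N(A))$ is, term by term, the bar complex $\hom(\M,\N)$. Therefore
\begin{equation}\label{eq:shriek}
\A^!(K,L)\simeq\hom\big((h^K)^\vee,h_L\big),
\end{equation}
naturally in $K$ and $L$.

(a) We have $(h^K)^\vee=\A^\vee(-,K)\simeq h_K[n]$, naturally in $K$. By \eqref{eq:yoneda}, the right side of \eqref{eq:shriek} is then $\hom(K,L)[-n]$.

(b) Regard $t_K$ as a cohomology class of $(h^K)^\vee(K)$. By \eqref{eq:yoneda} it defines a module map $h_K\to(h^K)^\vee[-n]$. This map induces $y\mapsto t_K(y\,\cdot)$ on cohomology, so it is a quasi-isomorphism. By \eqref{eq:yoneda} again, evaluation at $t_K$ is a bijection from $\Hom^{*+n}((h^K)^\vee,h_L)$ to $\Hom^*(K,L)$. Under \eqref{eq:shriek}, this bijection is
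\[
\epsilon=(t_K\otimes\id)\circ\pi_K:\ H^{*+n}\A^!(K,L)\longrightarrow\Hom^*(K,L).
\]
Since $\delta_K$ is a bimodule map, every $x\in\Hom^*(K,L)$ satisfies
\[
\epsilon(\gamma(x))=(t_K\otimes\id)\,\delta_K(x\,e_K)=\pm\,x\,u_K .
\]
As $u_K$ is invertible, $\epsilon\circ\gamma$ is bijective. So $\gamma$ is bijective on cohomology for each pair $(K,L)$.
\end{proof}

\section{Geometric structures}\label{sec:geom}

This section lists everything we quote from Floer theory. None of it is new, and none of it involves smoothness.

\subsection{Poincar\'e duality}\label{sec:pd}
Counting discs with one input and no output gives each object $K$ a perfect trace $t_K$. At chain level this duality is a weak proper Calabi--Yau structure on $\F$, which restricts to any full subcategory. See \cite[(12j)]{Sei} and \cite[\S2.8]{She1}; in \cite{AFOOO} it comes from the cyclic pairing.

\subsection{The open-closed and closed-open maps}
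For a full subcategory $\A\subset\F$ there are maps
\[
\oc_\A:\HH_{*-n}(\A)\to Q^*,\qquad\co_\A:Q^*\to\HH^*(\A),
\]
obtained by restriction from those of $\F$. Write $\co_K:Q^*\to\Hom^*(K,K)$ for the length-zero part of $\co_\F$. The map $\co_\A$ is a unital ring homomorphism, and $\oc_\A$ is a map of $Q^*$-modules. Both respect the decomposition by $w$ in the monotone case \cite{RS,She1}. Of these algebraic properties, Theorems \ref{thm:CY} and \ref{thm:mon} need only $\co_K(1)=e_K$.

\subsection{Abouzaid's Cardy relation}\label{sec:cardy}
For each $K\in\F$, discs with two outputs define Abouzaid's \emph{coproduct}, a bimodule map $\delta_K:\F_\Delta\to Y_{K,K}[n]$. On any full subcategory $\A$ it induces $(\delta_K)_*:\HH_{*-n}(\A)\to\HH_*(\A,Y_{K,K})$, and
\begin{equation}\label{eq:cardy}
\co_K\circ\oc_\A=\pm\,m_K\circ(\delta_K)_* .
\end{equation}
This is \cite[Proposition 1.3]{Abo}, the identity from which the generation criterion is deduced. For monotone, relative and general Fukaya categories, see \cite{RS,She1}, \cite{She2} and \cite{AFOOO} respectively.

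We also use one elementary property of the coproduct:
\begin{equation}\label{eq:unit}
\text{the class $u_K$ of \eqref{eq:u} is invertible.}
\end{equation}
Indeed, $e_K$, $t_K$ and the linear term of $\delta_K$ are the invariants of single discs, whose numbers of inputs and outputs are $(0,1)$, $(1,0)$ and $(1,2)$. Gluing these as in \eqref{eq:u} yields a disc with no input and one output. By the gluing theorem \cite[(8c)]{Sei}, $u_K=\pm e_K$.

If $K$ is an object of a relative category with a bounding cochain, the same argument applies modulo the maximal ideal of the coefficient ring, which is enough for invertibility. In a cyclic model the coproduct is defined by a formula \cite[\S2]{San}, in which $\delta_K(e_K)$ is the sum over a pair of dual bases. Then $u_K=\pm e_K$ by definition.

\subsection{Inputs on both boundary circles}\label{sec:cardy2}
The following extension is \emph{not} used for Theorem \ref{thm:CY}. In the discs and annuli of \S\ref{sec:cardy}, one may also place inputs on the part of the boundary labelled $K$. The discs then give, for each full subcategory $\A$, a bimodule map $\cy:\A_\Delta\to\A^![n]$ with $\pi_K\circ\cy=\delta_K$ for $K\in\A$. The annuli give
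\begin{equation}\label{eq:cardy2}
\co_\A\circ\oc_\A=\pm\,\mu\circ\cy_*,
\end{equation}
where $\cy_*:\HH_{*-n}(\A)\to H^*(\A^!\ot\A_\Delta)$ is the induced map.

This form of the relation is due to Ganatra \cite{G1}. His proof is written for wrapped categories and carries over to monotone ones, as noted in \cite[Appendix A]{G2}. For relative categories it is proved in \cite{She2}, where it is the route to Abouzaid's criterion.

\section{Proof of Main Results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:CY}]
By \S\ref{sec:pd} and Proposition \ref{prop:dual}(a), there is a quasi-isomorphism $\A_\Delta\simeq\A^![n]$. Combined with Lemma \ref{lem:mu}, it gives isomorphisms
\[
\Phi:\HH_{*-n}(\A,\B)\longrightarrow\Hom^*(\A_\Delta,\B),
\]
natural in the bimodule $\B$. Put $\sigma=\Phi^{-1}(\id)\in\HH_{-n}(\A)$.

Choose a non-zero object $K\in\A$. Naturality gives $\Phi((\delta_K)_*\sigma)=\pm\,\delta_K|_\A$. This morphism is non-zero, because $\delta_K(e_K)\ne0$ by \eqref{eq:unit}. Since $K\in\A$, the map $m_K$ is injective. Thus \eqref{eq:cardy} gives
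\[
\co_K(\oc_\A(\sigma))=\pm\,m_K((\delta_K)_*\sigma)\neq0 .
\]
So $\oc_\A(\sigma)$ is a non-zero element of $Q^0=\K\cdot1$, and $\oc_\A$ hits the unit.

For any $L\in\F$, relation \eqref{eq:cardy} now puts $e_L=\co_L(1)$ in the image of $m_L$. By Lemma \ref{lem:gen}, $L$ is split-generated by $\A$.
\end{proof}

\begin{prop}\label{prop:iso}
If $\A\subset\F$ is smooth, then $\co_\A\circ\oc_\A:\HH_{*-n}(\A)\to\HH^*(\A)$ is bijective.
\end{prop}
\begin{proof}
In \eqref{eq:cardy2}, the map $\mu$ is bijective by Lemma \ref{lem:mu}. The map $\cy_*$ is bijective by Proposition \ref{prop:dual}(b), whose hypotheses hold by \S\ref{sec:pd} and \eqref{eq:unit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mon}]
By Proposition \ref{prop:iso}, $\oc_\A$ embeds $\HH_{-n}(\A)\cong\HH^0(\A)$ into $Q^0$. The rank hypothesis forces this embedding to be onto. So the ranks agree and $\oc_\A$ hits $1$. Split-generation follows from \eqref{eq:cardy} and Lemma \ref{lem:gen}, as before.
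\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
The image of $\oc_\A$ is an ideal containing $1$, so $\oc_\A$ is onto. Proposition \ref{prop:iso} then shows that $\oc_\A$ and $\co_\A$ are both bijective. The maps for $\F$ are identified with these by Morita invariance, since $\A$ split-generates.
\end{proof}

\begin{rem}[Without the rank hypothesis]
The same steps recover the statement about idempotent summands found in \cite{G2,San}. Let $\A\subset\F$ be any smooth full subcategory. By Proposition \ref{prop:iso}, $Q^*$ is the direct sum of the ideals $\operatorname{im}\oc_\A$ and $\ker\co_\A$. Hence $\operatorname{im}\oc_\A=qQ^*$ for an idempotent $q\in Q^0$, and
\[
\HH_{*-n}(\A)\cong qQ^*\cong\HH^*(\A).
\]
For $L\in\F$, the idempotent $\co_L(q)$ lies in the image of $m_L$ by \eqref{eq:cardy}, and it equals $e_L$ when $L\in\A$. By Lemma \ref{lem:gen}, $\A$ split-generates the summand of $\F$ cut out by $q$.
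\end{rem}

\begin{thebibliography}{AFOOO}

\bibitem[Abo]{Abo} M. Abouzaid, \emph{A geometric criterion for generating the Fukaya category}, Publ. Math. IH\'ES 112 (2010), 191--240.

\bibitem[AFOOO]{AFOOO} M. Abouzaid, K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.

\bibitem[G1]{G1} S. Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.

\bibitem[G2]{G2} S. Ganatra, \emph{Automatically generating Fukaya categories and computing quantum cohomology}, arXiv:1605.07702.

\bibitem[GPS]{GPS} S. Ganatra, T. Perutz and N. Sheridan, \emph{Mirror symmetry: from categories to curve counts}, arXiv:1510.03839.

\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, \emph{Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, in Homological Mirror Symmetry, Lecture Notes in Phys. 757, Springer, 2009.

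\bibitem[PS]{PS} T. Perutz and N. Sheridan, \emph{Automatic split-generation for the Fukaya category}, arXiv:1510.03848.

\bibitem[RS]{RS} A. Ritter and I. Smith, \emph{The monotone wrapped Fukaya category and the open-closed string map}, Selecta Math. 23 (2017).

\bibitem[San]{San} F. Sanda, \emph{Computation of quantum cohomology from Fukaya categories}, arXiv:1712.03924.

\bibitem[Sei]{Sei} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[She1]{She1} N. Sheridan, \emph{On the Fukaya category of a Fano hypersurface in projective space}, Publ. Math. IH\'ES 124 (2016).

\bibitem[She2]{She2} N. Sheridan, \emph{Constructing the big relative Fukaya category, and its open--closed maps}, arXiv:2511.01656.

\bibitem[Shk]{Shk} D. Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. London Math. Soc. 106 (2013).

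\bibitem[Smi]{Smi} J. Smith, \emph{Quantum cohomology and Fukaya summands from monotone Lagrangian tori}, arXiv:2409.07922.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{A relation between Hochschild homology and cohomology for Gorenstein rings}, Proc. Amer. Math. Soc. 126 (1998).

\end{thebibliography}

\end{document}
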